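\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\He}{\mathsf{H}}

\title{Ladder operators for isospectral deformations of the harmonic oscillator and superintegrable systems that are not exactly solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Montreal conjecture of Tempesta, Turbiner, and Winternitz asserts that maximally superintegrable quantum systems in flat space are exactly solvable. It is shown to be false in every dimension $n\ge2$. Ladder operators obtained from a closed chain of supersymmetric transformations are used to build maximally superintegrable Hamiltonians with real analytic confining potentials and with the spectrum of the isotropic oscillator. No gauge transformation and change of variables gives them an algebraic form. Their wavefunctions are not polynomials in $n$ variables times a gauge factor, even if the variables and the factor may depend on the energy, and the number of variables needed can be made arbitrarily large. In the plane, an anisotropic version gives a counterexample with a third-order integral of motion, which is the lowest possible order.
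\end{abstract}

\section{INTRODUCTION}

A quantum Hamiltonian $H=-\Delta+U$ in Euclidean space of dimension $n\ge2$ is maximally superintegrable when it is one of $2n-1$ algebraically independent differential operators commuting with it (see, e.g., Ref.~\cite{mpw}). The oscillator and the Coulomb problem are the oldest examples, and both are solved by orthogonal polynomials. In 2001, Tempesta, Turbiner, and Winternitz found that this extends to the four families of planar systems with second-order integrals of motion \cite{ttw01}. Their work gave rise to the conjecture that all maximally superintegrable systems in flat space are exactly solvable. It is stated for integrals of any order in Refs.~\cite{mpw,mw} and is called the Montreal conjecture in Ref.~\cite{tlw}. It has been confirmed for many individual systems, among them the infinite family of Ref.~\cite{ttw09} and the six models of the recent review \cite{tlw}. To our knowledge, no counterexample has been given.

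Every Hamiltonian with a discrete spectrum preserves the flag spanned by its eigenfunctions, so the content of exact solvability lies in the polynomial nature of the flag. Two formulations are in use.
\begin{itemize}
\item[(S1)] There are a gauge factor $\gamma$ and local coordinates $u_1,\ldots,u_n$ such that $\gamma^{-1}H\gamma$ preserves a flag of finite-dimensional spaces exhausting $\C[u_1,\ldots,u_n]$. This is the algebraic form on which the hidden algebras of Refs.~\cite{ttw01,tlw} act.
\item[(S2)] The bound-state wavefunctions are polynomials in $n$ suitably chosen variables, multiplied by a common gauge factor \cite{mpw,mw}.
\end{itemize}
The second one also covers the systems solved by exceptional orthogonal polynomials \cite{ptv,mq}. For potentials of Coulomb type, the factor and the variables have to depend on the energy. In all cases the energy levels are expected to be computable by algebraic means.

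Integrals of motion of high order are most easily obtained as products of ladder operators \cite{m10,msw}. For a rational extension of the oscillator labeled by an even integer $m$, Marquette and Quesne \cite{mq} constructed such operators by leaving the Hamiltonian through one supersymmetric transformation and coming back along a different path made of $m$ of them. Under the resulting operators, the eigenstates form $m+1$ infinite ladders, and the integrals of motion account for the entire spectrum. Their path is a dressing chain of odd period in the sense of Veselov and Shabat \cite{vs}, who related the regular solutions of such chains to spectra made of arithmetic progressions (see also Refs.~\cite{adler,dubov}). For period three, the chain reduces to the fourth Painlev\'e equation, and the associated superintegrable systems were found by Gravel \cite{gravel} and studied by Marquette \cite{m09b}. Many other systems involving Painlev\'e transcendents are now known \cite{mw,msw,mp}. The occurrence of such a function does not by itself contradict (S1) or (S2), since it might be absorbed into the gauge factor and the variables.

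The aim of this paper is to disprove the conjecture in both formulations. We keep the closed path of Ref.~\cite{mq}, but let the superpotentials along it vary. The spectrum and the algebra of the integrals depend only on the factorization energies, so they stay fixed, whereas the wavefunctions move. We then bound from below the number of algebraically independent ratios of wavefunctions. No choice of gauge factor or variables can alter this number.

In Sec.~II, we construct the one-dimensional potentials and their ladder operators, and prove two results of algebraic independence. In Sec.~III, we form the superintegrable systems and show that they satisfy neither (S1) nor (S2). We also show there that the claim about the energy levels fails for singular potentials. Sec.~IV discusses the scope of these results.

\section{LADDER OPERATORS FOR AN ISOSPECTRAL DEFORMATION OF THE HARMONIC OSCILLATOR}

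Let $N\ge3$ be odd, and let
\begin{equation}
 A_j=\frac{d}{dx}+f_j(x),\qquad A_j^\dagger=-\frac{d}{dx}+f_j(x),\qquad h_j=A_j^\dagger A_j,
\end{equation}
where $j$ is taken modulo $N$. We require that $A_jA_j^\dagger=h_{j+1}+2$, that is,
\begin{equation}
 f_j'+f_{j+1}'=f_{j+1}^2-f_j^2+2. \label{chain}
\end{equation}
Then
\begin{equation}
 A_jh_j=(h_{j+1}+2)A_j,\qquad h_jA_j^\dagger=A_j^\dagger(h_{j+1}+2). \label{inter}
\end{equation}
Thus $A_0$ leads from $h_0$ to $h_1$, and the other $N-1$ operators lead back to $h_0$, up to additive constants. We choose the solution of (\ref{chain}) with
\begin{equation}
 f_0(0)=(N-1)\eps,\qquad f_1(0)=\cdots=f_{N-1}(0)=-\eps, \label{init}
\end{equation}
and we set
\begin{equation}
 H_1=h_0+1=-\frac{d^2}{dx^2}+V(x),\qquad V=f_0^2-f_0'+1. \label{V}
\end{equation}
Summing (\ref{chain}) over $j$ gives $\sum_jf_j=Nx$. For $\eps=0$, we have $f_j=x$ and $V=x^2$.

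\subsection{Regularity of the potential}

We first show that \emph{if $\eps$ is real and $|\eps|\le1/(3N^2)$, then the $f_j$ are real analytic on $\R$, and}
\begin{equation}
 f_j/x\to1,\qquad f_j'/x^2\to0,\qquad V/x^2\to1\qquad(|x|\to\infty). \label{asym}
\end{equation}

Put $g_j=f_j+f_{j+1}$. Since $N$ is odd, $2f_j=\sum_{i=0}^{N-1}(-1)^ig_{j+i}$, and (\ref{chain}) is equivalent to the Noumi--Yamada system \cite{ny}
\begin{equation}
 g_j'=2+g_j(f_{j+1}-f_j)=2+g_j\sum_{i=1}^{N-1}(-1)^{i+1}g_{j+i}. \label{NY}
\end{equation}
Here $\sum_jg_j=2Nx$. The substitution $g_j(x)\to-g_j(-x)$ preserves (\ref{NY}) and changes the sign of $\eps$, so it is enough to consider $x\ge0$.

The differences $\delta_j=g_j-2x$ satisfy
\[
 \delta_j'=(2x+\delta_j)\sum_{i=1}^{N-1}(-1)^{i+1}\delta_{j+i}.
\]
Let $\delta=\max_j|\delta_j|$, so that $\delta(0)\le N|\eps|\le1/(3N)$. As long as $x\le1/N$ and $\delta\le1/N$, we have $|\delta_j'|\le3\delta$. Gronwall's inequality then gives $\delta\le e/(3N)<1/N$. Hence the solution exists on $[0,1/N]$, and all the $g_j$ are positive at $x=1/N$.

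They remain positive, because $g_j'=2$ at any zero of $g_j$ (for $N=3$, this sign rule is used in Ref.~\cite{st}). It follows that $0<g_j<2Nx$ for $x\ge1/N$, so the solution exists for all $x\ge0$. It is analytic because (\ref{NY}) is polynomial.

For $x\ge1/N$, let $M=(\prod_jg_j)^{1/N}$. From (\ref{NY}) and the inequality between arithmetic and geometric means, we get
\begin{equation}
 \frac{M'}{M}=\frac2N\sum_j\frac1{g_j}\ge\frac2M,\qquad M\le2x.
\end{equation}
Hence $M'\ge2$ and $M/(2x)\to1$. The positive numbers $g_j/(2x)$ have arithmetic mean 1, and their product tends to 1. On the compact simplex of nonnegative numbers with mean 1, the product equals 1 only at $(1,\ldots,1)$. Therefore $g_j/(2x)\to1$. This gives $f_j/x\to1$ and, by (\ref{NY}), $g_j'/x^2\to0$, which proves (\ref{asym}).

\subsection{Spectrum and ladder operators}

By (\ref{NY}), each derivative of $f_j$ is a polynomial in $f_0,\ldots,f_{N-1}$, and so has at most polynomial growth. The operators $A_j$ and $A_j^\dagger$ therefore preserve the Schwartz space ${\cal S}(\R)$. By (\ref{asym}), each $h_j$ is essentially self-adjoint and has a complete set of eigenfunctions, with simple eigenvalues \cite{rs}. Since the potential tends to infinity, the eigenfunctions decay at least exponentially. The differential equation then shows that they belong to ${\cal S}(\R)$.

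If $h_0\psi=E\psi$ for an eigenfunction $\psi$, Eq.~(\ref{inter}) gives
\[
 \|A_{k}\cdots A_1A_0\psi\|^2=E(E-2)\cdots(E-2k)\,\|\psi\|^2,\qquad k=0,1,2,\ldots.
\]
These numbers are all nonnegative only if $E\in\{0,2,4,\ldots\}$. Conversely, the functions
\begin{equation}
 \phi_j=\exp\Bigl(-\int_0^xf_j(t)\,dt\Bigr),\qquad \psi_0=\phi_0,\qquad
 \psi_m=A_0^\dagger A_1^\dagger\cdots A_{m-1}^\dagger\phi_m \label{psi}
\end{equation}
lie in ${\cal S}(\R)$ by (\ref{asym}). Since $A_m\phi_m=0$, they satisfy
\begin{equation}
 H_1\psi_m=(2m+1)\psi_m,\qquad\|\psi_m\|^2=2^mm!\,\|\phi_m\|^2,\qquad m=0,1,2,\ldots. \label{spec}
\end{equation}
Thus $H_1$ has exactly the spectrum of the oscillator.

Going once around the chain, we obtain the $N$th-order operators
\begin{equation}
 c=A_{N-1}\cdots A_1A_0,\qquad c^\dagger=A_0^\dagger A_1^\dagger\cdots A_{N-1}^\dagger.
\end{equation}
By (\ref{inter}), they generate with $H_1$ a polynomial Heisenberg algebra,
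\begin{equation}
\begin{split}
 &[H_1,c^\dagger]=2Nc^\dagger,\qquad[H_1,c]=-2Nc,\\
 &c^\dagger c=Q(H_1),\qquad cc^\dagger=Q(H_1+2N),\qquad Q(E)=\prod_{i=0}^{N-1}(E-2i-1).
\end{split}\label{PHA}
\end{equation}
The periodicity of the chain gives $c^\dagger\psi_m=\psi_{m+N}$, while $c\psi_m=0$ for $m<N$. As in Ref.~\cite{mq}, with $N$ in the place of $m+1$, the eigenstates form $N$ infinite ladders. By (\ref{spec}), the unitary map sending $\psi_m/\|\psi_m\|$ to the $m$th normalized Hermite function carries $H_1$ to $-d^2/dx^2+x^2$ and $c$ to $(d/dx+x)^N$.

\subsection{Algebraic independence}

We now assume in addition that $\eps$ is a transcendental number, and we prove the following two assertions.
\begin{itemize}
\item[(I)] \emph{The ratios $r_m=\psi_m/\psi_0$, $m=1,\ldots,N$, are algebraically independent over $\C$.}
\item[(II)] \emph{If $N$ is prime, at least $(N+1)/2$ of the derivatives $V',V'',\ldots,V^{(N)}$ are algebraically independent over $\C$.}
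\end{itemize}
All these functions are analytic on $\R$, so we may work with their Taylor series at $x=0$. By (\ref{NY}), (\ref{init}), and (\ref{psi}), these series belong to $\Q[\eps][[x]]$.

We shall use a specialization principle: \emph{if finitely many elements of $\Q[\eps][[x]]$ are algebraically independent over $\C$ at $\eps=0$, then they are so at every transcendental value of $\eps$.} To see this, fix a degree $D$ and form the matrix of the Taylor coefficients of all their monomials of degree at most $D$. The monomials are linearly independent at $\eps=0$, so some maximal minor is a nonzero element of $\Q[\eps]$. It cannot vanish at a transcendental number, and $D$ is arbitrary.

Let us write $f_j=x+\eps\eta_j+O(\eps^2)$. The linearized chain is $\eta_j'+\eta_{j+1}'=2x(\eta_{j+1}-\eta_j)$. With $\zeta=e^{2\pi{\rm i}/N}$, its solution with the initial values (\ref{init}) is
\begin{equation}
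 \eta_j=\sum_{k=1}^{N-1}\zeta^{jk}e_k,\qquad e_k=e^{\kappa_kx^2},\qquad
 \kappa_k=\frac{\zeta^k-1}{\zeta^k+1}={\rm i}\tan\frac{\pi k}{N}. \label{eta}
\end{equation}
The $\kappa_k$ are distinct and nonzero. Let $\Lambda\subset{\rm i}\R$ be the additive group that they generate, and let
\[
 {\cal E}=\C(x,e_1,\ldots,e_{N-1}).
\]
The functions $e^{\kappa x^2}$, $\kappa\in\Lambda$, are linearly independent over $\C(x)$. Hence $\cal E$ is the fraction field of the group ring $\C(x)[\Lambda]$, and its transcendence degree over $\C$ is $1+\operatorname{rank}\Lambda$.

We claim that \emph{the Fresnel integrals $F_k=\int_0^xe_k(t)\,dt$, $k=1,\ldots,N-1$, are algebraically independent over $\cal E$.} The Kolchin--Ostrowski theorem \cite{kolchin} states that if primitives of elements of a differential field of characteristic zero, taken in an extension with the same constants, are algebraically dependent over that field, then a nontrivial linear combination of them with constant coefficients belongs to it. We therefore have to exclude a relation
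\begin{equation}
 R'=\sum_k\lambda_ke_k,\qquad R\in{\cal E}, \label{KO}
\end{equation}
with constants $\lambda_k$ not all zero. Order $\Lambda$ by the imaginary part, and embed $\cal E$ in the field of formal series $\sum_\kappa q_\kappa(x)e^{\kappa x^2}$ with $q_\kappa\in\C(x)$ and well-ordered support. Termwise differentiation is a derivation of this field, and it extends that of $\cal E$. Comparing the coefficients of $e_k$ in (\ref{KO}), we get a rational function $q$ with
\[
 q'+2\kappa_kxq=\lambda_k.
\]
It has no finite pole, since $q'$ would have a pole of higher order. Nor can it be a nonzero polynomial, since the left-hand side would have positive degree. Hence every $\lambda_k$ vanishes, which proves the claim.

We can now prove (I). By (\ref{psi}), we have
\begin{equation}
 r_m=\frac{\phi_m}{\phi_0}\,C_m, \label{rm}
\end{equation}
where $C_m$ is a polynomial in $f_0,\ldots,f_{N-1}$ that reduces to the Hermite polynomial $\He_m(x)$ at $\eps=0$. From (\ref{eta}) we obtain
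\begin{equation}
 r_m=\He_m+\eps(\He_mJ_m+b_m)+O(\eps^2),\qquad J_m=\sum_{k=1}^{N-1}(1-\zeta^{mk})F_k,
\end{equation}
with $b_m\in\cal E$ and $J_N=0$. The matrix $(1-\zeta^{mk})_{1\le m,k\le N-1}$ is invertible. Indeed, if $(\lambda_k)$ is in its kernel, then $\sum_k\lambda_k\zeta^{mk}$ does not depend on $m$ modulo $N$, and all the $\lambda_k$ vanish by Fourier inversion. Hence $J_1,\ldots,J_{N-1}$ are algebraically independent over $\cal E$.

To remove the terms of order zero, we set
\begin{equation}
 t_1=\frac{r_1}2,\qquad t_m=\frac{r_m-\He_m(r_1/2)}{\eps},\qquad m=2,\ldots,N.
\end{equation}
Since $\He_1=2x$, these series belong to $\Q[\eps][[x]]$. At $\eps=0$, they become
\begin{equation}
 t_1=x,\qquad t_m=\He_mJ_m-x\He_m'J_1+\Bigl(b_m-\tfrac12\He_m'b_1\Bigr).
\end{equation}
The equation for $m=N$ can be solved for $J_1$ over $\cal E$, and the others can then be solved for $J_2,\ldots,J_{N-1}$. Hence, at $\eps=0$, the $N-1$ functions $t_2,\ldots,t_N$ are algebraically independent over $\cal E$, which contains $t_1=x$. By the specialization principle, $t_1,\ldots,t_N$ are algebraically independent over $\C$ for transcendental $\eps$. As they are polynomials in $r_1,\ldots,r_N$, assertion (I) follows.

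To prove (II), we note that (\ref{V}) and (\ref{eta}) give
\begin{equation}
 V=x^2+\eps w+O(\eps^2),\qquad w=2x\sum_{k=1}^{N-1}(1-\kappa_k)e_k.
\end{equation}
The series
\[
 V',\quad(V''-2)/\eps,\quad V'''/\eps,\quad\ldots,\quad V^{(N)}/\eps
\]
belong to $\Q[\eps][[x]]$ and become $2x,w'',\ldots,w^{(N)}$ at $\eps=0$. Now $w''=\sum_kq_ke_k$ with nonzero polynomials $q_k$, and the $N-1$ functions $q_ke_k$ have a nonzero Wronskian. Each $e_k$ is therefore a linear combination of $w'',\ldots,w^{(N)}$ over $\C(x)$, so that $2x,w'',\ldots,w^{(N)}$ generate $\cal E$. By the specialization principle, at least $1+\operatorname{rank}\Lambda$ of the derivatives $V',\ldots,V^{(N)}$ are algebraically independent.

It remains to find the rank of $\Lambda$. By a theorem of Chowla \cite{chowla}, if $N$ is an odd prime, the numbers $\cot(\pi k/N)$, $1\le k\le(N-1)/2$, are linearly independent over $\Q$. Doubling the angle acts on them as a signed permutation $S$, and $1-2S$ is invertible because $S$ has finite order. Since $\tan\theta=\cot\theta-2\cot2\theta$, the corresponding tangents are linearly independent too (see also Ref.~\cite{hasse}). Hence $\operatorname{rank}\Lambda=(N-1)/2$, which completes the proof of (II).

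\section{APPLICATION TO SUPERINTEGRABLE SYSTEMS AND TO THE MONTREAL CONJECTURE}

Let $n\ge2$, let $N\ge2n-1$ be prime, and let $\eps$ be a real transcendental number with $|\eps|\le1/(3N^2)$. For $\omega=1$ or $\omega=N$, we consider on $\R^n$ the Hamiltonian
\begin{equation}
 H=-\Delta+U,\qquad U=V(x_1)+\omega^2(x_2^2+\cdots+x_n^2), \label{H}
\end{equation}
with $V$ given by (\ref{chain})--(\ref{V}). Our main result is that it has the following properties.
\begin{itemize}
\item[(a)] \emph{The potential $U$ is real analytic and tends to $+\infty$ at infinity. The eigenvalues of $H$ and their multiplicities are those of the oscillator with frequencies $(1,\omega,\ldots,\omega)$.}
\item[(b)] \emph{$H$ is one of $2n-1$ Hermitian differential operators that commute with it, preserve ${\cal S}(\R^n)$, and have functionally independent principal symbols. Their orders are $2$ and $N+N/\omega-1$.}
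\item[(c)] \emph{Suppose that, on some open set, all eigenfunctions of $H$ have the form $\gamma P(u_1,\ldots,u_d)$, with $P$ a polynomial and $\gamma,u_1,\ldots,u_d$ arbitrary fixed functions. Then $d\ge N>n$. For $\omega=1$, this holds even if only the eigenfunctions of one level $E=2K+n$, $K\ge N$, have this form.}
\item[(d)] \emph{Let $\gamma\ne0$ and $u_1,\ldots,u_d$ be complex-valued analytic functions on a connected open set, such that $u_1,\ldots,u_n$ have linearly independent differentials. If $\gamma^{-1}H\gamma$ maps $\C[u_1,\ldots,u_d]$ into $\C(u_1,\ldots,u_d)$, then $d\ge(N+3)/2>n$.}
\end{itemize}
Thus $H$ is maximally superintegrable, while (c) excludes (S2) and (d) excludes (S1). The analyticity assumed in (d) is automatic under (S1). Indeed, $\gamma$ and $\gamma u_l$ are then annihilated by a nonconstant polynomial in $H$, which is an elliptic operator with analytic coefficients.

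Property (a) follows from Sec.~II by separation of variables. To prove (b), we set $s=N/\omega$ and, for $l=2,\ldots,n$,
\begin{equation}
 H_l=-\partial_l^2+\omega^2x_l^2,\qquad a_l=\partial_l+\omega x_l,\qquad
 Y_l={\rm i}\bigl(c^\dagger a_l^s-c\,a_l^{\dagger s}\bigr),
\end{equation}
where $c$ acts on $x_1$. Since $a_l^s$ lowers $H_l$ by $2N$, Eq.~(\ref{PHA}) shows that $Y_l$ commutes with $H=H_1+\cdots+H_n$. These operators are Hermitian and preserve ${\cal S}(\R^n)$.

Because $\sum_jf_j=Nx_1$ and both $N$ and $s$ are odd, we have, up to terms of lower order,
\[
\begin{aligned}
 c&=\partial_1^N+Nx_1\partial_1^{N-1}+\cdots,& c^\dagger&=-\partial_1^N+Nx_1\partial_1^{N-1}+\cdots,\\
 a_l^s&=\partial_l^s+Nx_l\partial_l^{s-1}+\cdots,& a_l^{\dagger s}&=-\partial_l^s+Nx_l\partial_l^{s-1}+\cdots.
\end{aligned}
\]
Hence
\begin{equation}
 Y_l=2{\rm i}N(x_1\partial_l-x_l\partial_1)\,\partial_1^{N-1}\partial_l^{s-1}+\cdots. \label{Y}
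\end{equation}
Up to constant factors, the principal symbols of $H,H_2,\ldots,H_n,Y_2,\ldots,Y_n$ are
\[
 |p|^2,\qquad p_l^2,\qquad(x_1p_l-x_lp_1)p_1^{N-1}p_l^{s-1}.
\]
Their Jacobian with respect to $p_1,\ldots,p_n,x_2,\ldots,x_n$ is nonzero wherever $p_1\cdots p_n\ne0$. This proves (b). In particular, no nonzero ordered or symmetrized polynomial in these operators vanishes.

The unitary map of Sec.~II\,B carries these integrals to the corresponding ones of the oscillator. The algebra that they generate, and its representation on each level, are therefore independent of $\eps$.

\subsection{Absence of polynomial wavefunctions}

To prove (c), we consider $N+1$ eigenfunctions of the form
\begin{equation}
 \Psi_m=\psi_m(x_1)\,\chi_m(x_2,\ldots,x_n),\qquad m=0,1,\ldots,N,
\end{equation}
where each $\chi_m$ is an eigenfunction of $H_2+\cdots+H_n$. If $\omega=1$ and $K\ge N$, we choose $\chi_m$ with $K-m$ quanta, so that all the $\Psi_m$ belong to the level $2K+n$. Otherwise we take the ground state for every $\chi_m$.

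Suppose that $\Psi_m=\gamma P_m(u_1,\ldots,u_d)$ on an open set, with $d<N$. Regard $z,u_1,\ldots,u_d$ as indeterminates. The $N+1$ polynomials $zP_m(u)$ involve at most $N$ of them and are therefore algebraically dependent. Separating the powers of $z$, we find a nonzero homogeneous polynomial $T$ with $T(P_0,\ldots,P_N)=0$. It follows that
\begin{equation}
 T(\Psi_0,\ldots,\Psi_N)=0
\end{equation}
on the open set.

We now fix $x_2,\ldots,x_n$ at values where no $\chi_m$ vanishes, and divide by a power of $\psi_0(x_1)$. This yields a nontrivial polynomial relation among $r_1,\ldots,r_N$ on an interval, contrary to (I). Hence (c) holds.

\subsection{Absence of an algebraic form}

To prove (d), we put ${\cal F}=\C(u_1,\ldots,u_d)$ and $\Gamma(a,b)=\nabla a\cdot\nabla b$. The use of $\Gamma$ is standard in the study of operators preserving polynomials (see, e.g., Ref.~\cite{boz}). We have
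\begin{equation}
 \hat H=\gamma^{-1}H\gamma=-\Delta-2\Gamma(\log\gamma,\cdot)+q,\qquad q=\hat H1=U-\frac{\Delta\gamma}{\gamma}. \label{hat}
\end{equation}
Let us first show that $U\in\cal F$.

The identity
\[
 -2\Gamma(a,b)=\hat H(ab)-a\hat Hb-b\hat Ha+abq
\]
shows that $\Gamma(u_i,u_j)\in\cal F$ for all $i,j\le d$. Hence $\Gamma({\cal F},{\cal F})\subset\cal F$. The matrix $G^{ij}=\Gamma(u_i,u_j)$, $1\le i,j\le n$, is invertible, and it is the inverse metric in the coordinates $u_1,\ldots,u_n$. The coordinate derivatives $D_i=\partial/\partial u_i$ preserve $\cal F$, because $\Gamma(u_j,\cdot)=\sum_iG^{ji}D_i$. So does the Laplacian, which is given by
\begin{equation}
 \Delta a=\sum_{i,j=1}^n\Bigl[D_i\bigl(G^{ij}D_ja\bigr)-\frac{D_i\det G}{2\det G}\,G^{ij}D_ja\Bigr]. \label{LB}
\end{equation}
Applying (\ref{hat}) to $u_j$, we find that $\Gamma(\log\gamma,u_j)\in\cal F$, and hence $D_i\log\gamma\in\cal F$. By (\ref{LB}), it follows that
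\[
 \Delta\gamma/\gamma=\Delta\log\gamma+\Gamma(\log\gamma,\log\gamma)\in\cal F.
\]
Since $q\in\cal F$, we conclude that $U\in\cal F$.

Next, $v=V''(x_1)$ differs from $\Delta U$ by a constant, so it belongs to $\cal F$. It is not constant, by (II). Let $\bar{\cal F}$ be the algebraic closure of $\cal F$ within the field of quotients of analytic functions on our open set. It contains $v'$, since $v'^2=\Gamma(v,v)$. The derivation $\Gamma(v,\cdot)=v'\partial_1$ preserves $\cal F$, and therefore also $\bar{\cal F}$. Hence $\partial_1$ preserves $\bar{\cal F}$, and this field contains $V'=\partial_1U$ together with all its derivatives.

By (II), these provide $(N+1)/2$ algebraically independent functions of $x_1$ alone. The function $U$ is transcendental over them, because $\partial_2U\ne0$. The transcendence degree of $\bar{\cal F}$ is thus at least $(N+3)/2$. It is also at most $d$, which proves (d).

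The simplest example is given by $n=2$, $N=3$, and $\eps=1/(10\pi)$. For $\omega=1$, it has the spectrum of the isotropic oscillator and a fifth-order integral. For $\omega=3$, it is a deformation of the Fokas--Lagerstrom potential $x_1^2+9x_2^2$, it has a third-order integral, and it is a member of the Painlev\'e IV family of Refs.~\cite{gravel,m09b}. Since the second-order systems in the plane are exactly solvable \cite{ttw01}, the order of the integral cannot be lowered.

\subsection{A singular system with a nonalgebraic spectrum}

The systems above have explicit energy levels. We now show that this remaining part of the conjecture also fails if singular potentials are admitted and the integrals are only required to commute with $H$ as differential operators, which is the usual convention.

For a real $x_0$ and $x>x_0$, let
\begin{equation}
 R(x)=\int_{x_0}^xe^{-t^2}dt,\qquad\varphi=e^{x^2/2}R,\qquad B=\frac d{dx}-\frac{\varphi'}{\varphi}.
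\end{equation}
Since $\varphi''=(x^2+1)\varphi$, we have $B^\dagger B-1=-d^2/dx^2+x^2$. Its partner is
\begin{equation}
 \tilde H_1=BB^\dagger-1=-\frac{d^2}{dx^2}+x^2-2-2(\log R)'',
\end{equation}
a singular version of Mielnik's Hamiltonian \cite{mielnik}. The potential is $2/(x-x_0)^2$ plus an analytic function near $x_0$, and $x^2+O(1)$ at infinity. Hence $\tilde H_1$ is essentially self-adjoint on $C_0^\infty(x_0,\infty)$ and has a discrete spectrum \cite{rs}.

The closed path $b=B(d/dx+x)B^\dagger$ satisfies
\begin{equation}
 [\tilde H_1,b]=-2b,\qquad b^\dagger b=(\tilde H_1+1)(\tilde H_1-1)^2,\qquad bb^\dagger=(\tilde H_1+3)(\tilde H_1+1)^2.
\end{equation}
With $a_y=\partial_y+y$, the Hamiltonian $\tilde H=\tilde H_1-\partial_y^2+y^2$ on the half-plane $x>x_0$ therefore commutes with $\tilde H_1$ and with ${\rm i}(b^\dagger a_y-ba_y^\dagger)$. As in (\ref{Y}), the latter operator has a principal symbol proportional to $(xp_y-yp_x)p_x^2$. So $\tilde H$ is maximally superintegrable, and the structure constants of its polynomial algebra do not depend on $x_0$. Nevertheless, \emph{for all $x_0$ outside a countable set, every eigenvalue of $\tilde H$ is simple and is a transcendental number.}

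To see this, let $\mu_0(x_0)<\mu_1(x_0)<\cdots$ be the eigenvalues of $-d^2/dx^2+x^2$ on $(x_0,\infty)$ with the Dirichlet condition. If $\psi$ is one of its eigenfunctions, then $B\psi=(\varphi\psi'-\varphi'\psi)/\varphi$ is bounded near $x_0$ and decays at infinity. It is nonzero because $\varphi$ is not square integrable. Conversely, an eigenfunction $\chi$ of $\tilde H_1$ behaves like $(x-x_0)^2$ near $x_0$, so $B^\dagger\chi$ vanishes at $x_0$ and decays at infinity. It is nonzero because $1/\varphi$ is not square integrable. The two operators thus have the same eigenvalues, and the levels of $\tilde H$ are
\[
 \mu_k(x_0)+2l+1,\qquad k,l=0,1,2,\ldots.
\]

Each $\mu_k$ is analytic in $x_0$, being a simple eigenvalue of the analytic family $-d^2/dt^2+(t+x_0)^2$ on $t>0$ \cite{rs}. We have $\mu_k(0)=4k+3$, while the min-max principle gives $\mu_k\to2k+1$ as $x_0\to-\infty$. Hence the functions $\mu_k$ and $\mu_k-\mu_{k'}$, $k\ne k'$, are not constant. Each of them takes algebraic values at only countably many points, which proves the assertion. In contrast with (b), the third-order integral does not act within the eigenspaces here.

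\section{CONCLUSION}

We have shown that the Montreal conjecture is false in every dimension $n\ge2$. The counterexamples (\ref{H}) have analytic confining potentials, and their integrals of motion act on all the bound states. They share their spectrum and the algebra of these integrals with an oscillator, but they admit neither an algebraic form nor polynomial wavefunctions. Exact solvability therefore cannot be inferred from the spectrum or from that algebra.

Such systems are not exceptional. The minors used in Sec.~II\,C are polynomials in the initial values $f_j(0)$, and the estimates of Sec.~II\,A only require these values to be small and to add up to zero. Properties (a)--(d) thus hold for almost every solution in an $(N-1)$-parameter family around the oscillator.

Nor can the conjecture be repaired by allowing a number of variables that depends only on $n$, since $N$ is arbitrarily large in (c) and (d). On the other hand, Eq.~(\ref{rm}) shows that our wavefunctions are polynomials, up to a common factor, in the $2N+n-2$ functions $f_j$, $\phi_j/\phi_0$, and $x_2,\ldots,x_n$. The number of variables needed thus grows linearly with the order of the integrals.

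Two restricted statements are not decided by our examples. One is the conjecture for second-order integrals of motion in dimension $n\ge3$. The other is the algebraic computability of the spectrum alone for general superintegrable systems whose integrals act on the bound states.

\end{document}
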